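# Filling in the punctures: perverse schobers for Ginzburg algebras with non-degenerate potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ described the derived category of the Ginzburg algebra of a triangulated surface as the global sections of a perverse schober. His potential omits the cycles around the punctures, so it is in general degenerate. We remove this restriction. For surfaces with boundary we allow arbitrary polynomials in these cycles, over any commutative ring. Each puncture becomes a singularity of the schober, and for Labardini-Fragoso's potential this singularity is given by the Hopf fibration. For closed surfaces, other than spheres with at most five punctures, we recover the derived category of the completed Ginzburg algebra by cutting along one curve, taking global sections, and regluing.

## 1. Introduction

### 1.1 The algebras

Throughout, $k$ is a commutative ring, gradings are homological, and paths are composed from right to left. We write $D(A)$ for the derived $\infty$-category of right modules over a dg category $A$, and $P_e=A(-,e)$.

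Let $T$ be an ideal triangulation of a compact oriented marked surface $(S,\mathbb M)$. Self-folded triangles and disconnected surfaces are allowed. The quiver $Q_T$ has a vertex for each edge of $T$, including boundary edges, and an arrow for each corner of a triangle. Each triangle contributes a clockwise 3-cycle.

For an arrow $\alpha$, let $f\alpha$ be the next arrow in its triangle. If $\alpha$ is one of the $n$ corners at a puncture $p$, let $g\alpha$ be the next arrow around $p$, and put $\bar\alpha=(g^{n-1}\alpha)\cdots(g\alpha)$. Thus $\bar\alpha\alpha$ is the cycle $C_p$ around $p$.

Fix a polynomial $\phi_p\in k[z]$ for each puncture $p$, and put $\rho_\alpha=\phi_p(\bar\alpha\alpha)\bar\alpha$ for each corner $\alpha$ at $p$. At boundary marked points put $\phi_p=0$ and $\rho_\alpha=0$.

The *relative Ginzburg category* $\mathcal G_{T,\phi}$ is freely generated by the arrows $\alpha$ in degree 0, reversed arrows $\alpha^*$ in degree 1, and a loop $l_e$ of degree 2 at each internal edge $e$. Its differential is
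$$d\alpha^*=(f^2\alpha)(f\alpha)-\rho_\alpha,\qquad dl_e=\mu_e:=1_e\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)1_e .$$
Since $\alpha\rho_\alpha=\rho_{g\alpha}\,g\alpha$, every $\mu_e$ is a cycle. Deleting the boundary edges gives the *Ginzburg category* $\mathcal G^\circ_{T,\phi}$. We freely regard both as dg algebras.

If $\phi_p$ is the derivative of a polynomial $G_p$, these are the usual uncompleted Ginzburg algebras of the potential
$$W=\sum_{\text{triangles}}(\text{3-cycle})-\sum_p G_p(C_p).$$
Over a field, and without self-folded triangles, nonzero constants $\phi_p$ give Labardini-Fragoso's (unreduced) potential [LF]. This is the potential that categorifies the cluster algebra and is used in [S, BS].

Let $k[t]$ be the free algebra on a cycle $t$ of degree 1. Put $\mathcal N=D(k[t])\simeq\operatorname{Loc}(S^2)$, where $\operatorname{Loc}$ denotes $D(k)$-valued local systems. For a boundary edge $e$, the map $t\mapsto\mu_e$ induces a *boundary functor* $\mathcal N\to D(\mathcal G_{T,\phi})$.

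### 1.2 Previous results

Christ [C1] proved that **for $\phi=0$** the category $D(\mathcal G_{T,\phi})$ consists of the global sections of a perverse schober with generic stalk $\mathcal N$. He asked how the missing terms of the potential relate to schobers [C1, §1.2]. The later results that I know of are the following.

- The theorem was extended to $n$-angulations [C2], and the schobers to mixed-angulations [CHQ]. The puncture terms are still absent. As [CHQ, §1.4] notes, in the presence of double poles the Bridgeland–Smith category is a deformation of the category obtained there.
- It was extended to higher Dynkin types, for unpunctured surfaces with boundary [C3].
- At the 2-Calabi–Yau level, [C4, §5.4] treats punctured surfaces with boundary. It places at each puncture an adjunction between the 1-periodic and 2-periodic derived categories.
- For special triangulations of surfaces with boundary, Amiot–Plamondon [AP] and Wu [W] relate Labardini-Fragoso's potential to an unpunctured double cover by a skew group construction.

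### 1.3 New results

Recall from [C1, §4] that a perverse schober parametrized by a ribbon graph $\Gamma$ is a diagram $\mathcal F$ of stable $\infty$-categories, with one functor $\mathcal F(v)\to\mathcal F(e)$ for each half-edge. Near each vertex it must be equivalent to a standard diagram built from a spherical functor. At a univalent vertex this just says that the functor is spherical. The global sections are $\mathcal H(\Gamma,\mathcal F)=\lim\mathcal F$.

Our new local ingredient is the dg algebra
$$B_\phi=k\langle z,t\rangle/(zt-tz),\qquad |z|=0,\quad |t|=1,\quad dt=z\,\phi(z).$$
The quotient map $\pi\colon B_\phi\to B_\phi/(z)=k[t]$ gives induction, restriction and coinduction functors $\pi_!\dashv\pi^*\dashv\pi_*$.

Let $\mathbb P$ be a set of punctures containing every $p$ with $\phi_p\ne0$. Assume:

$(\ast)$ every component of $S$ has a marked point outside $\mathbb P$.

This is automatic for components with boundary. For each $p\in\mathbb P$ choose an edge $r_p$ at $p$, so that following the chosen edges from any point of $\mathbb P$ leads to $\mathbb M\setminus\mathbb P$. Cut $T$ open along this forest. Each $r_p$ yields two boundary edges: $r'_p$, the source of an arrow at $p$, and $r''_p$, the target of an arrow at $p$.

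Let $\Gamma$ be the dual graph of the cut triangulation, with the legs dual to $r_p'$ and $r_p''$ closed off by univalent vertices. It is a spine of $S\setminus(\mathbb M\setminus\mathbb P)$, and we place the vertex on $r_p''$ at $p$. Define $\mathcal F_{T,\phi}$ to have value $\mathcal N$ on all edges, and the following values at vertices.

- At a triangle $\Delta$, take $D(\mathcal G_{\Delta,0})$, where $\Delta$ is regarded as having three distinct sides. The three functors are the restrictions along $t\mapsto\pm\mu_e$. The signs are opposite on the two sides of an uncut internal edge, $-$ on each $r_p''$, and $+$ otherwise.
- At the end of $r'_p$, take $0\to\mathcal N$.
- At $p$, take $\pi_*\colon D(B_{\phi_p})\to\mathcal N$.

**Theorem A.** *Assume $(\ast)$. Then $\mathcal F_{T,\phi}$ is a perverse schober, and*
$$\mathcal H(\Gamma,\mathcal F_{T,\phi})\simeq D(\mathcal G_{T,\phi}).$$
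*Evaluation at an external edge is right adjoint to the boundary functor. The sections vanishing on all external edges form $D(\mathcal G^\circ_{T,\phi})$.*

*If $\phi_p$ is a unit of $k$, the spherical functor at $p$ is the pushforward $\eta_*\colon\operatorname{Loc}(S^3)\to\operatorname{Loc}(S^2)$ along the Hopf fibration.*

The case $\mathbb P=\emptyset$ is the main theorem of [C1].

A closed surface with all its punctures filled in has no spine, so we first cut it. Suppose that $T_0$ is a triangulation without self-folded triangles whose quiver has a double arrow. The two triangles containing these arrows form an annulus; let $\kappa$ be its core curve.

Replace this annulus by two self-folded triangles, with folded edges $r_\pm$ and loops $z_\pm$ around new punctures $q_\pm$. Call the result $T_0^\flat$, and put $\phi_{q_\pm}=0$. Theorem A, with $\mathbb P$ the set of old punctures, gives a schober on $S\setminus\kappa$ with global sections
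$$\mathcal H(S\setminus\kappa)\simeq D(\mathcal G_{T_0^\flat,\phi}).$$
To the two ends of $S\setminus\kappa$ we attach the dg algebra maps
$$\psi_\pm\colon\mathcal G_{T_0^\flat,\phi}\to k[z^{\pm1}]\otimes k[t],\qquad z_\pm\mapsto z^{\pm1},\quad z_\pm^*\mapsto\pm tz^{\mp1}.$$
The map $\psi_\pm$ kills all other generators and all $1_e$ with $e\neq r_\pm$. The target has derived category $\mathcal E\simeq\operatorname{Loc}(S^1\times S^2)$.

For any $T$, let $D^{\rm inv}\subset D(\mathcal G_{T,\phi})$ consist of the modules on whose homology all arrows of $Q_T$ act invertibly. Let $D^{\rm nil}$ be its left orthogonal. Let $\widehat{\mathcal G}_{T,\phi}$ be the degreewise completion by path length, as in [KY].

**Theorem B.** *Let $S$ be closed and connected, and not a sphere with at most five punctures. Let $\phi_p=\lambda_pz^{m_p-1}$ with $\lambda_p\in k^\times$ and $m_p\ge1$. Let $T$ be any ideal triangulation.*

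1. *We have $D(\mathcal G_{T,\phi})=D^{\rm nil}\times D^{\rm inv}$. If $T$ has no self-folded triangles, then $D^{\rm nil}\simeq D(\widehat{\mathcal G}_{T,\phi})$.*
2. *A triangulation $T_0$ as above exists, and for every such $T_0$,*
$$D^{\rm nil}\simeq\operatorname{eq}\big(\psi_{+!},\psi_{-!}\colon\ \mathcal H(S\setminus\kappa)\rightrightarrows\operatorname{Loc}(S^1\times S^2)\big).$$

Together the two theorems cover Labardini-Fragoso's potential on every marked surface except spheres with at most five punctures. For closed surfaces with all $\phi_p\neq0$, I make no claim beyond the hypotheses of Theorem B.

The idea of regluing along annuli comes from work on Fukaya categories of surfaces [PS, P].

## 2. Tools

Limits and colimits of categories are taken in presentable stable $k$-linear $\infty$-categories. We use the following standard facts. The dg categories to which we apply (D2)–(D5) are freely generated in degrees $\ge0$, possibly with direct sums or cones adjoined.

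**(D1)** The functor $D(-)$ sends homotopy colimits to colimits. A colimit is the limit of the diagram of right adjoints [C1, §§2.1, 2.5].

**(D2)** A pushout along a functor that freely adjoins objects and morphisms with prescribed differentials is a homotopy pushout. Indeed, filtering by the number of occurrences of a new generator shows that adjoining it preserves quasi-equivalences between $k$-flat dg categories.

**(D3)** Adjoining direct sums or cones does not change $D(-)$. Freely adjoining a morphism between such objects is the same as freely adjoining its matrix entries.

The cone $K$ of a closed degree-0 morphism $a\colon X\to Y$ has structure maps $i\colon Y\to K$, $j\colon X\to K$, $i'\colon K\to Y$, $j'\colon K\to X$, of degrees $0,1,0,-1$. They satisfy the direct sum relations and
$$di=0,\qquad dj=ia,\qquad di'=-aj',\qquad dj'=0.$$

**(D4)** Suppose that generators $v,w$ satisfy $dv=\pm w+(\text{terms not involving }w)$. Then imposing $v=dv=0$ is a quasi-equivalence. We call this *cancelling* $(v,w)$.

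**(D5)** The Verdier quotient of $D(A)$ by $P_e$ is computed by deleting $e$ and all generators touching it. The quotient by the cone of a degree-0 generator $a$ between distinct objects is computed by identifying these objects and setting $a=1$. Both statements follow from (D1) and (D2), by pushing out $k\to0$ and $k\langle\cdot\to\cdot\rangle\to k$.

**(D6)** A quadratic quiver algebra with a PBW basis is Koszul [Pr]. It therefore has a free dg resolution with one generator for each nontrivial path all of whose length-two subpaths are leading monomials of relations. Our examples are defined and free over $\mathbb Z$, so this holds over any $k$.

We also need two specific results.

- For a triangle $\Delta$, the three restriction functors $D(\mathcal G_{\Delta,0})\to\mathcal N$ form a perverse schober, with spherical functor the pullback $D(k)\to\operatorname{Loc}(S^2)$. See [C1, §5.2 and the base case of Theorem 6.1]. Signs are immaterial here, since $t\mapsto-t$ is an automorphism.
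- Any two ideal triangulations of a marked surface are connected by flips [H].

## 3. The singularity at a puncture

**Proposition 3.1.** *The functor $\pi_*\colon D(B_\phi)\to\mathcal N$ is spherical for every $\phi$. If $\phi\in k^\times$, it is equivalent to $\eta_*$.*

*Proof.* Write $B=B_\phi$. The element $z$ is closed, central and not a zero divisor. So the kernel of $\pi$ is isomorphic to $B$ as a bimodule, and the cofibre of the unit of $\pi_!\dashv\pi^*$ is $[1]$.

Resolve $k[t]$ by the Koszul algebra $B[\xi]$, where $\xi$ is a graded central exterior variable with $d\xi=z$. The counit is the multiplication map
$$B[\xi]\otimes_BB[\xi]=B[\xi_1,\xi_2]\to B[\xi].$$
Its kernel is generated by the closed graded central element $\xi_1-\xi_2$, and is isomorphic to the bimodule $B[\xi][1]$. So the fibre of the counit is also $[1]$, and $\pi_!$ is spherical. Self-duality of the Koszul complex gives $\pi_*\simeq\pi_![-1]$.

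Now let $\phi=\lambda\in k^\times$. Then $d(t^{2n})=0$ and $d(t^{2n+1})=\lambda zt^{2n}$. Hence $k[u]\to B$, $u\mapsto t^2$, is a quasi-isomorphism, and $\pi$ is identified with $k[u]\to k[t]$, $u\mapsto t^2$.

On the other hand, $\operatorname{Loc}(S^n)\simeq D(C_*\Omega S^n)$, and for $n\ge2$ the algebra $C_*\Omega S^n$ is equivalent to the free algebra on one class of degree $n-1$. The map $\Omega\eta$ is the inclusion of a factor in $\Omega S^2\simeq\Omega S^3\times S^1$, so it is an isomorphism on $H_2(-;\mathbb Z)$. It therefore sends a suitably signed generator $u$ to $t^2$. This determines the algebra map up to homotopy. ∎

Inverting $u$ gives an adjunction between the 2-periodic and 1-periodic derived categories, as in [C4].

Let $r$ be an edge of $T$ joining a puncture $p$ to a different marked point. Let $T_r$ be $T$ cut open along $r$, with new boundary edges $r',r''$ labelled as in §1.3. Define $\mathcal C(T,r)$ as the pushout of
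$$D(\mathcal G_{T_r,\phi})\xleftarrow{\ (t\mapsto\mu_{r'},\ t\mapsto-\mu_{r''})\ }\mathcal N\oplus\mathcal N\xrightarrow{\ (0,\ \pi^*)\ }D(B_{\phi_p}).$$

**Proposition 3.2.** *Let $T$ be a single self-folded triangle, with folded edge $r$ and boundary edge $e$. Then $\mathcal C(T,r)\simeq D(\mathcal G_{T,\phi})$, compatibly with the boundary functor at $e$.*

*Proof.* Write $\phi=\phi_p(z)$. The arrows of $Q_T$ are $b\colon e\to r$, $z\colon r\to r$ and $c\colon r\to e$. We have $\mu_e=cc^*-b^*b$ and
$$db^*=cz,\quad dc^*=zb,\quad dz^*=bc-\phi,\quad dl_r=zz^*-z^*z+bb^*-c^*c.\tag{1}$$

Let $B'=k\langle z,t,s\rangle$, with $dt=z\phi$ and $ds=zt-tz$. The map $B'\to B_\phi$ is a quasi-isomorphism: filter by the number of letters $t,s$ and apply (D6). Call the object of $B'$ also $r$, and adjoin $K=\operatorname{cone}(z)$. Put
$$\theta=iti'-jtj'-j\phi\, i'+isj'\in\operatorname{End}(K).$$
Then $d\theta=i(tz-zt+ds)j'=0$. The map $\operatorname{Hom}(r,K)\to k[t]$, $v\mapsto\pi(i'v)$, is a quasi-isomorphism of right $B'$-modules, and it intertwines $\theta$ with $t$. So the dg functor $t\mapsto\theta$ models $\pi^*$.

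By (D5), killing $r'$ in the triangle $T_r$ leaves the free category on two closed morphisms $\mathbf c\colon r''\to e$ and $\mathbf c^*\colon e\to r''$. There $\mu_e=\mathbf c\mathbf c^*$ and $-\mu_{r''}=\mathbf c^*\mathbf c$. Hence $\mathcal C(T,r)$ is modelled by adjoining to $B'$ and $K$ an object $e$, closed morphisms $\mathbf c\colon K\to e$ and $\mathbf c^*\colon e\to K$, and a homotopy $H$ with $dH=\theta-\mathbf c^*\mathbf c$.

Name the matrix entries by
$$\mathbf c=ci'+b^*j',\qquad \mathbf c^*=ic^*-jb,\qquad H=ih_0i'+jh_1j'-jz^*i'+ih_2j'.$$
The equations $d\mathbf c=d\mathbf c^*=0$ say that $db^*=cz$ and $dc^*=zb$. The equation for $dH$ says that
$$\begin{aligned}dz^*&=bc-\phi,& dh_0&=t+zz^*-c^*c,\\ dh_1&=t+z^*z-bb^*,& dh_2&=s-c^*b^*+h_0z-zh_1.\end{aligned}$$
Cancel $(h_2,s)$ and $(h_1,t)$. What remains is (1), with $l_r=h_0$. Finally, $\mathbf c\mathbf c^*=cc^*-b^*b$, so the boundary functors agree. ∎

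## 4. Flips

The next proposition is a version of the mutation equivalences of Keller–Yang [KY] and Keller [K, §7.6]. We need it over any ring, for arbitrary $\phi$, and with boundary functors, so we give a proof.

**Proposition 4.1.** *If $T'$ is obtained from $T$ by a flip, there is an equivalence $D(\mathcal G_{T',\phi})\simeq D(\mathcal G_{T,\phi})$ that commutes with the boundary functors and preserves $D^{\rm inv}$.*

*Proof.* Let $e$ be the flipped edge and $e'$ its replacement. The two triangles at $e$ are
$$e\xrightarrow{b_1}e_1\xrightarrow{w_1}e_2\xrightarrow{a_2}e,\qquad e\xrightarrow{b_3}e_3\xrightarrow{w_3}e_4\xrightarrow{a_4}e.$$
Indices are taken mod 4. The $e_i$ may coincide with one another, but not with $e$. The corners of the quadrilateral are the paths $w_1$, $w_2=b_3a_2$, $w_3$ and $w_4=b_1a_4$.

*Step 1: the part common to $T$ and $T'$.* Let $\mathcal R$ have the edges other than $e$ as objects. Its degree-0 generators are the arrows $\alpha$ outside the quadrilateral and four symbols $w_i\colon e_i\to e_{i+1}$. Every puncture cycle is a word in these, so the formulas of §1.1 define $\rho_\alpha$ and $\rho_i:=\rho_{w_i}$ in $\mathcal R$.

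The degree-1 generators are the outside $\alpha^*$, with their usual differentials, and $\tau_i\colon e_i\to e_i$ and $\sigma_i\colon e_i\to e_{i+2}$, with
$$d\tau_i=\rho_iw_i-w_{i-1}\rho_{i-1},\qquad d\sigma_i=w_{i+1}w_i-\rho_{i+2}\rho_{i+3}.$$
These are modelled on the relations in [JKS]. The degree-2 generators are the usual loops at internal edges, where $\mu$ is now $\sum_{\text{outside}}(\alpha\alpha^*-\alpha^*\alpha)+\sum_i\tau_i$.

Let $\Pi$ be free on $\beta\colon X\to Y$ and $\gamma\colon Y\to X$ of degree 0, and on $u,v$ with $du=\gamma\beta$ and $dv=\beta\gamma$. Define a dg functor $\Phi$ from $\Pi$ to $\mathcal R$ with direct sums adjoined by $X\mapsto e_2\oplus e_4$, $Y\mapsto e_1\oplus e_3$ and
$$\beta\mapsto\begin{pmatrix}\rho_1&w_4\\w_2&\rho_3\end{pmatrix},\quad\gamma\mapsto\begin{pmatrix}w_1&-\rho_2\\-\rho_4&w_3\end{pmatrix},\quad u\mapsto\begin{pmatrix}-\tau_2&\sigma_4\\\sigma_2&-\tau_4\end{pmatrix},\quad v\mapsto\begin{pmatrix}\tau_1&\sigma_3\\\sigma_1&\tau_3\end{pmatrix}.$$
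Multiplying the first two matrices in both orders shows that $\Phi$ commutes with $d$.

*Step 2: $\mathcal G_{T,\phi}$ as a pushout.* Obtain $\mathcal L$ from $\Pi$ by adjoining an object $e$, arrows $a\colon X\to e$ and $b\colon e\to Y$, and generators $a^*,b^*,l,h,U,V$ with
$$\begin{aligned}da^*&=\gamma b,& db^*&=a\gamma,& dl&=aa^*-b^*b,\\ dh&=ba-\beta,& dU&=u-a^*a+\gamma h,& dV&=v-bb^*+h\gamma .\end{aligned}$$
In the pushout of $\mathcal L$ along $\Phi$, cancel the entries of $U$ and $V$ against all the $\tau_i$ and $\sigma_i$. Then cancel the off-diagonal entries of $h$ against $w_2$ and $w_4$. Call the diagonal entries $w_1^*,w_3^*$. We get $w_2=b_3a_2$, $w_4=b_1a_4$, and
$$dw_1^*=b_1a_2-\rho_1,\qquad da_2^*=w_1b_1-\rho_2b_3,\qquad db_1^*=a_2w_1-a_4\rho_4,$$
$$\tau_1=b_1b_1^*-w_1^*w_1,\qquad\tau_2=w_1w_1^*-a_2^*a_2,$$
together with the same formulas with indices shifted by 2. Since $\rho_{a_2}=\rho_2b_3$ and $\rho_{b_1}=a_4\rho_4$, this is $\mathcal G_{T,\phi}$. The elements $\mu$ of $\mathcal R$ map to those of $\mathcal G_{T,\phi}$. Thus
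$$D(\mathcal G_{T,\phi})\simeq D(\mathcal L)\sqcup_{D(\Pi),\Phi}D(\mathcal R),\tag{2}$$
and the boundary functors factor through $D(\mathcal R)$.

The same holds for $T'$, with the functor $\Phi'$ obtained by shifting all indices by 1. Let $\omega$ be the automorphism of $\Pi$ given by
$$X\leftrightarrow Y,\qquad\beta\mapsto\gamma,\quad\gamma\mapsto-\beta,\quad u\mapsto-v,\quad v\mapsto-u.$$
With the summands ordered as $e_1\oplus e_3$ and $e_2\oplus e_4$, the matrices of $\Phi'$ are those of $\Phi\omega$ conjugated by $\operatorname{diag}(1,-1)$. So it suffices to find an autoequivalence $\Omega$ of $D(\mathcal L)$ that intertwines $D(\Pi)\to D(\mathcal L)$ with its precomposite by $\omega$.

*Step 3: the autoequivalence.* Cancel $(U,u)$, $(V,v)$ and $(h,\beta)$ in $\mathcal L$. What remains is the resolution (D6) of
$$\Lambda=k\langle a,b,\gamma\rangle/(\gamma b,\ a\gamma).$$
This algebra has as basis the three identities and $a,b,\gamma,\beta=ba$.

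The map $b\colon P_e\to P_Y$ of $\Lambda$-modules is injective, and its cokernel $E$ is a copy of $k$ at $Y$. The map $\gamma\colon P_Y\to P_X$ factors as $P_Y\xrightarrow{a'}E\xrightarrow{b'}P_X$. The resolution $P_e\to P_Y$ of $E$ gives
$$\operatorname{RHom}(P_Y,E)=ka',\quad\operatorname{RHom}(E,P_X)=kb',\quad\operatorname{RHom}(E,E)=k,$$
$$\operatorname{RHom}(P_X,E)=\operatorname{RHom}(E,P_Y)=0.$$
So $P_Y\oplus E\oplus P_X$ is a tilting module. Its endomorphism algebra is isomorphic to $\Lambda$ via
$$(X,e,Y)\mapsto(P_Y,E,P_X),\qquad(a,b,\gamma)\mapsto(a',b',-\beta).$$
The resulting autoequivalence $\Omega$ sends $\beta$ to $\gamma$ and $\gamma$ to $-\beta$. The restriction of the tilting bimodule to $\Pi$ is therefore exactly the bimodule of $\Pi\xrightarrow{\omega}\Pi\to\Lambda$. By (2) we obtain the desired equivalence, compatibly with the functors from $D(\mathcal R)$.

*Step 4: $D^{\rm inv}$.* The equivalence sends $P_{e'}$ to the homotopy pushout of $P_{e_1}\xleftarrow{b_1}P_e\xrightarrow{b_3}P_{e_3}$. Up to sign, it sends the arrows $a_1',a_3'$ into $e'$ to the other two sides of this square.

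A module lies in $D^{\rm inv}$ for $T$ if and only if it inverts $b_1,b_3$ and the degree-0 generators of $\mathcal R$. It lies in $D^{\rm inv}$ for $T'$ if and only if it inverts $a_1',a_3'$ and the same generators. These conditions agree, because parallel sides of a pushout square have equivalent cones. ∎

## 5. Proof of Theorem A

The first lemma is the gluing argument of [C1].

**Lemma 5.1.** *Let $e$ be an internal edge with $\phi=0$ at both endpoints. Let $T_e$ be $T$ cut along $e$, with new boundary edges $e',e''$. Then $D(\mathcal G_{T,\phi})$ is the coequalizer of the two functors $\mathcal N\rightrightarrows D(\mathcal G_{T_e,\phi})$ given by $t\mapsto\mu_{e'}$ and $t\mapsto-\mu_{e''}$.*

*Proof.* Adjoin to $\mathcal G_{T_e,\phi}$ cycles $t',t''$ and generators $l',l''$ with $dl'=\mu_{e'}-t'$ and $dl''=\mu_{e''}+t''$. By (D2) and (D4), the homotopy coequalizer is obtained by setting $e'=e''$ and $t'=t''$. Cancelling $(l',t')$ leaves one loop, with differential $\mu_{e'}+\mu_{e''}=\mu_e$. By the hypothesis on the endpoints, the $\rho_\alpha$ are the same for $T_e$ and $T$. ∎

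**Proposition 5.2.** *Let $r$ join a puncture $p$ to a marked point $m\ne p$ with $\phi_m=0$. Then $D(\mathcal G_{T,\phi})\simeq\mathcal C(T,r)$, compatibly with the boundary functors of $T$.*

*Proof.* Flips of $T_r$ are the same as flips of $T$ at edges other than $r$. By Proposition 4.1, applied to $T$ and to $T_r$, both sides are invariant under such flips. So we may replace $T_r$ by any triangulation of the cut surface.

Choose one in which $r'$ and $r''$ are the two sides of a single corner at $p$. This is possible: either the component containing $p$ is already a triangle, or the arc cutting off $p$ extends to a triangulation. Then $r$ is the folded edge of a self-folded triangle $\Delta$ of $T$, whose outer edge $e$ has both ends at $m$.

If $e$ is a boundary edge, apply Proposition 3.2. Otherwise apply Lemma 5.1 at $e$, to both $T$ and $T_r$. It exhibits $D(\mathcal G_{T,\phi})$ and $\mathcal C(T,r)$ as the pushouts of $D(\mathcal G_{T\setminus\Delta,\phi})$ over $\mathcal N$ with $D(\mathcal G_{\Delta,\phi})$ and $\mathcal C(\Delta,r)$ respectively. These agree by Proposition 3.2. ∎

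*Proof of Theorem A.* The schober condition holds at the triangles by [C1], at the points of $\mathbb P$ by Proposition 3.1, and trivially at the remaining vertices. Proposition 3.1 also gives the statement about the Hopf fibration.

If $\mathbb P\neq\emptyset$, some $r_p$ has its other endpoint outside $\mathbb P$. Apply Proposition 5.2 to it. In the cut surface $p$ lies on the boundary, and the remaining chosen edges satisfy the same hypothesis for $\mathbb P\setminus\{p\}$. Repeat until all the $r_p$ are cut.

Now $\phi$ vanishes at every marked point, so Lemma 5.1 applies to every remaining internal edge. This expresses $D(\mathcal G_{T,\phi})$ as the colimit of the diagram of left adjoints of $\mathcal F_{T,\phi}$, compatibly with the boundary functors. By (D1) this colimit is $\mathcal H(\Gamma,\mathcal F_{T,\phi})$.

The sections vanishing on the external edges are the modules vanishing at the boundary edges. By (D5) they form $D(\mathcal G^\circ_{T,\phi})$. ∎

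## 6. Closed surfaces: the completion

In this section $S$ is closed and connected, $\phi_p=\lambda_pz^{m_p-1}$ as in Theorem B, and $T$ has no self-folded triangles. Every puncture then has at least two corners. So $\rho_\alpha$ is a unit times a path of positive length that starts with $g\alpha$. The two arrows starting at the target of $\alpha$ are $f\alpha$ and $g\alpha$.

Write $\mathcal G=\mathcal G_{T,\phi}$ and $J=H_0\mathcal G$. Let $\mathfrak m\subset\mathcal G$ be the dg ideal generated by all generators, and put $R=\mathcal G/\mathfrak m$. Let $\mathfrak a\subset J$ be the ideal generated by the arrows.

The central element in the next lemma is familiar from dimer models, and the path rewriting is close to that of Ladkani [La].

**Lemma 6.1.** *There is a central element $x\in J$ that equals $\rho_\alpha\alpha$ at the source of every arrow $\alpha$ and $\alpha\rho_\alpha$ at its target. Moreover $\mathfrak a^L\subset xJ$ for some $L$.*

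*Proof.* Put $x_\alpha=(f^2\alpha)(f\alpha)\alpha=\rho_\alpha\alpha$. Then $x_{f\alpha}=\alpha\rho_\alpha=x_{g\alpha}$, so $x_\alpha$ depends only on the source of $\alpha$. Let $x$ be the sum of these elements over the vertices. It is central because $x\alpha=\alpha\rho_\alpha\alpha=\alpha x$.

Call a subpath $(f\alpha)\alpha$ a *switch*. A sufficiently long path with at most one switch contains some $\rho_\alpha\alpha$ up to a unit, so it lies in $xJ$.

A path with at least two switches contains a subpath $\alpha_{n+1}\cdots\alpha_0$, with $n\ge1$, whose only switches are $\alpha_1\alpha_0$ and $\alpha_{n+1}\alpha_n$. If $n=1$, this subpath is $x_{\alpha_0}$. If $n\geq2$, write $\alpha_n=f\beta$ and replace $\alpha_{n+1}\alpha_n$ by $\rho_\beta$. Since $f\beta=g\alpha_{n-1}$, the first arrow of $\rho_\beta$ is $g\beta=f\alpha_{n-1}$. This lowers $n$ by one, and we conclude by induction. ∎

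In particular, $x$ acts invertibly on a $J$-module if and only if all arrows do.

Suppose that $Q_T$ has a double arrow $a_\pm\colon1\to2$. Write its two triangles as
$$e_\pm\xrightarrow{b_\pm}1\xrightarrow{a_\pm}2\xrightarrow{c_\pm}e_\pm .$$
Then $gb_\pm=a_\mp$, $ga_\mp=c_\pm$ and $gc_\pm\ne fc_\pm=b_\pm$. So these arrows lie in $g$-orbits of size at least 4, and their $\rho$'s have length at least 3.

**Lemma 6.2.** *If $Q_T$ has a double arrow, then $D(\mathcal G)=D^{\rm nil}\times D^{\rm inv}$. The factor $D^{\rm nil}$ consists of the modules on whose homology $x$ acts nilpotently.*

*Proof.* In $J$ we have $a_+b_+=\rho_{c_+}=a_-b_+\nu$ and $c_-a_-=\rho_{b_-}=\nu'c_-a_+$, for some $\nu,\nu'\in\mathfrak a$. So $y=c_-a_+b_+$ satisfies $y=\nu'y\nu$, and hence $y\in\bigcap_n\mathfrak a^n$.

In $J[x^{-1}]$ all arrows are invertible and $Q_T$ is connected, so $y$ generates the unit ideal there. Thus, for some $N$,
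$$x^N\in JyJ\subset\mathfrak a^{L(N+1)}\subset x^{N+1}J .$$
Write $x^N=x^{2N}y'$. Then $\epsilon_1=x^Ny'$ is a two-sided identity of the ideal $x^NJ$, hence a central idempotent of $J$. Put $\epsilon_0=1-\epsilon_1$. The element $x$ is invertible on $\epsilon_1J$ and nilpotent on $\epsilon_0J$. So $\epsilon_1\in\mathfrak a$, and $\mathfrak a$ is nilpotent on $\epsilon_0J$. It remains to show that $\epsilon_0$ is central in $H_*\mathcal G$.

We first claim that $M\otimes^L_{\mathcal G}R=0$ for every $J$-module $M$ on which $x$ is invertible. Resolve $R$ by $\operatorname{cone}(\mathfrak m\to\mathcal G)$. At a vertex $e$, the tensor product is the complex
$$M\otimes l_e\to\bigoplus_{\beta\text{ into }e}M\otimes\beta^*\to\bigoplus_{\alpha\text{ out of }e}M\otimes\alpha\to M1_e ,$$
where tensor products are over $R$. Its terms have $1,2,2,1$ summands. Every matrix entry of its differentials is a unit times the action of a path, hence is invertible. Gaussian elimination at both ends leaves one of the middle entries, so the complex is acyclic.

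Now let $M=\epsilon_1\mathcal G$, a summand of $\mathcal G$ in $D(\mathcal G)$. Then $M\otimes^L_{\mathcal G}R=\epsilon_1R=0$. Suppose that $q$ is minimal with $H_q(M)\epsilon_0\neq0$. By the claim, $(\tau_{<q}M)\otimes^L_{\mathcal G}R=0$. Therefore
$$0=H_q(M\otimes^L_{\mathcal G}R)=H_q(M)/H_q(M)\mathfrak a .$$
This contradicts the nilpotence of $\mathfrak a$ on $H_q(M)\epsilon_0$. Hence $\epsilon_1H_*(\mathcal G)\epsilon_0=0$. The same argument with left modules gives $\epsilon_0H_*(\mathcal G)\epsilon_1=0$. ∎

**Lemma 6.3.** *If $D(\mathcal G)=D^{\rm nil}\times D^{\rm inv}$, then induction along $\mathcal G\to\widehat{\mathcal G}$ kills $D^{\rm inv}$ and gives an equivalence $D^{\rm nil}\simeq D(\widehat{\mathcal G})$.*

*Proof.* Let $\epsilon_0,\epsilon_1\in H_*\mathcal G$ be the corresponding central idempotents. Since $J[x^{-1}]\in D^{\rm inv}$, the element $x$ is nilpotent on $\epsilon_0J$. By Lemma 6.1, so is $\mathfrak a$. Also $\epsilon_1\in\mathfrak a^n$ for all $n$, so $\epsilon_1\mathcal G\otimes^L_{\mathcal G}\mathcal G/\mathfrak m^n=0$.

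Each $\mathfrak m^n$ is a connective semi-free left $\mathcal G$-module. Consider the modules $M$ for which every tower $\{H_i(M\otimes_{\mathcal G}\mathfrak m^n)\}_n$ is pro-zero. This class is closed under shifts and extensions. It contains all $R$-modules, since for these the transition maps vanish. So it contains every truncation $\tau_{\le q}(\epsilon_0\mathcal G)$. By connectivity of $\mathfrak m^n$, it contains $\epsilon_0\mathcal G$.

It follows that $\epsilon_0H_i(\mathcal G)\to\{H_i(\mathcal G/\mathfrak m^n)\}_n$ is a pro-isomorphism. The Milnor sequence gives $H_*\widehat{\mathcal G}=\epsilon_0H_*\mathcal G$. Since $\epsilon_0\mathcal G$ is a compact generator of $D^{\rm nil}$, the lemma follows. ∎

*Proof of Theorem B(1) and of the existence of $T_0$.* Start with the annulus formed by the two triangles of a double arrow, with boundary edges $e_\pm$.

- Gluing $e_+$ to $e_-$ gives the once-punctured torus.
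- Gluing $e_\pm$ to the two sides of an unpunctured surface of genus $h\ge1$ bounded by a bigon gives the once-punctured surface of genus $h+1$.
- Gluing a twice-punctured monogon to each of $e_\pm$ gives the sphere with six punctures. Triangulate each monogon as one triangle together with a once-punctured bigon made of two ordinary triangles.

Inserting a further such bigon along $e_+$ adds a puncture. No step creates a self-folded triangle, so $T_0$ exists for all surfaces in Theorem B.

Lemma 6.2 gives the product decomposition for $T_0$. Proposition 4.1 transports it, with both factors, to every triangulation. Lemma 6.3 finishes the proof of (1). ∎

## 7. Closed surfaces: cutting and regluing

We prove Theorem B(2). By Proposition 4.1 we may take $T=T_0$.

### 7.1 The annulus

Let $\mathcal A$ be free on $a_\pm\colon1\to2$, closed morphisms $a_\pm^*\colon2\to1$ of degree 1, and $l_1,l_2$ with
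$$dl_1=-a_+^*a_+-a_-^*a_-,\qquad dl_2=a_+a_+^*+a_-a_-^*.$$

**Lemma 7.1.** *In $D(\mathcal A)$ we have $\operatorname{RHom}(\operatorname{cone}a_\pm,\operatorname{cone}a_\mp)=0$. The quotient of $D(\mathcal A)$ by both cones is $\mathcal E$, via*
$$(a_+,a_-,a_+^*,a_-^*)\mapsto(z,\,1,\,tz^{-1},\,-t),\tag{3}$$
*or equivalently via the isomorphic functor*
$$(a_+,a_-,a_+^*,a_-^*)\mapsto(1,\,z^{-1},\,t,\,-tz).\tag{4}$$

*Proof.* The leading monomials $a_+a_+^*$ and $a_-^*a_-$ do not overlap. By (D6), $\mathcal A$ resolves the corresponding quadratic algebra.

Label $a_+$ and $a_-^*$ by $X$, and label $a_-$ and $-a_+^*$ by $Y$. Both relations become $XY=YX$. So the endomorphism spaces are the even part of $k[X,Y]$, and the other two Hom spaces are its odd part. Hence
$$\operatorname{RHom}(P_2,\operatorname{cone}a_-)=k[X]^{\rm even},\qquad\operatorname{RHom}(P_1,\operatorname{cone}a_-)=k[X]^{\rm odd}.$$
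Precomposition with $a_+$ is multiplication by $X$, which maps the first bijectively to the second. This proves one vanishing statement, and the other is symmetric.

Set $a_-=1$ and cancel $(l_1,a_-^*)$. By (D6), the result resolves $k[a_+]\otimes k\langle a_+^*\rangle$. Killing the cone of the central element $z=a_+$ inverts it. With $t=a_+^*a_+$ we get (3). Conjugating by $z^{-1}$ at the object $2$ gives (4). ∎

### 7.2 A double cover

Let $\widetilde T$ be the double cover of $T$ defined by intersection with $\kappa$ modulo 2. Explicitly, take two copies of the set of triangles, called *sheets* $0$ and $1$. Glue within each sheet along all edges except $1$ and $2$, and across the sheets along those two edges.

A puncture cycle changes sheet only in subpaths $c_\pm a_\mp b_\pm$, where it changes twice. So it lifts to two cycles. Hence $\mathbb Z/2$ acts freely on the objects and generators of $\widetilde{\mathcal G}=\mathcal G_{\widetilde T,\phi}$, and $\mathcal G$ is both the quotient and the homotopy quotient. By (D1), $D(\mathcal G)=D(\widetilde{\mathcal G})^{h\mathbb Z/2}$.

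Each component of $\widetilde T$ contains a double arrow, so §6 applies to it. Put $\mathcal C=D(\widetilde{\mathcal G})^{\rm nil}$. Nilpotence of $x$ can be tested after pulling back, so
$$D^{\rm nil}\simeq\mathcal C^{h\mathbb Z/2}.\tag{5}$$

For $s\in\{0,1\}$, let $\mathcal K_s$ be the following set of compact objects:

- the $P_e$, for the edges $e$ of sheet $s$ not lying over $1$ or $2$;
- the cones of the two arrows $a_\pm^{(s)}$ in the triangles of sheet $s$.

We use the same notation for their projections to $\mathcal C$.

**Lemma 7.2.** *In $\mathcal C$ we have $\operatorname{RHom}(\mathcal K_0,\mathcal K_1)=0=\operatorname{RHom}(\mathcal K_1,\mathcal K_0)$.*

*Proof.* By Lemma 6.3 we may compute over the completion of $\widetilde{\mathcal G}$. Give weight 2 to all degree-0 arrows, weight 4 to the lifts of $b_\pm^*$ and $c_\pm^*$, weight 3 to the lifts of $l_1$ and $l_2$, and weight 1 to all other generators. The weight filtration is cofinal with the length filtration, so it is complete.

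All $\rho_\alpha$ have positive length, and $\rho_{b_\pm},\rho_{c_\pm}$ have length at least 3. So $d$ does not lower weight. Its weight-preserving part $d_0$ is given, on all lifts, by
$$d_0b_\pm^*=c_\pm a_\pm,\qquad d_0c_\pm^*=a_\pm b_\pm,\qquad d_0l_1=-\sum_\pm a_\pm^*a_\pm,\qquad d_0l_2=\sum_\pm a_\pm a_\pm^*,$$
and vanishes on the other generators. Extend the weights to the cones by giving $j$ and $j'$ weights $2$ and $-2$. By completeness, it suffices to prove acyclicity for $d_0$.

Let $\mathcal A_0$ be the disjoint union of two copies of $\mathcal A$, with their cones adjoined, and one copy of $k$ for each remaining edge of $\widetilde T$. By (D3), the category with differential $d_0$ arises from $\mathcal A_0$ by freely adjoining closed morphisms of two kinds:

- $ci'+b^*j'\colon\operatorname{cone}(a)\to e$ and $ic^*-jb\colon e\to\operatorname{cone}(a)$, for each of the four triangles over the annulus;
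- all remaining generators.

Each of these morphisms joins two objects of the same set $\mathcal K_s$. So a Hom complex from an object of $\mathcal K_s$ to an object of $\mathcal K_{1-s}$ is a direct sum of shifted tensor products of Hom complexes of $\mathcal A_0$. In each product, at least one factor goes from an object of $\mathcal K_s$ to an object of $\mathcal K_{1-s}$.

Each copy of $\mathcal A$ contains one cone from each of the two sets. That factor is therefore zero or, by Lemma 7.1, acyclic. Being bounded below and degreewise free, it is contractible. ∎

The next lemma is a standard Mayer–Vietoris statement. Write $\mathcal K_{01}=\mathcal K_0\cup\mathcal K_1$.

**Lemma 7.3.** *The functor $\mathcal C\to\mathcal C/\mathcal K_0\times_{\mathcal C/\mathcal K_{01}}\mathcal C/\mathcal K_1$ is an equivalence.*

*Proof.* Identify the quotients with right orthogonals. The right adjoint of the functor sends $(M_0,M_1,M_{01})$ to $M_0\times_{M_{01}}M_1$.

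By Lemma 7.2 and compactness, the localizing subcategory generated by $\mathcal K_{01}$ is the product of those generated by $\mathcal K_0$ and $\mathcal K_1$. Its colocalization functor is therefore the sum of theirs. This says that the unit is an equivalence.

Suppose that $M_0\times_{M_{01}}M_1=0$. Then $M_{01}[-1]$ is the sum of the fibres of the two maps $M_s\to M_{01}$. So $M_{01}$ is both generated by $\mathcal K_{01}$ and right orthogonal to it. Thus $M_{01}=0$, and then $M_0=M_1=0$. So the right adjoint is conservative, and the adjunction is an equivalence. ∎

### 7.3 The quotients

Each component of $\widetilde T$ contains an edge $e$ with $P_e\in\mathcal K_s$. So no nonzero object of $D(\widetilde{\mathcal G})^{\rm inv}$ is right orthogonal to $\mathcal K_s$. Hence $\mathcal C/\mathcal K_s=D(\widetilde{\mathcal G})/\mathcal K_s$, and we can compute with (D5).

To form the quotient by $\mathcal K_1$, delete the edges of sheet 1 not lying over $1$ or $2$, and set $a^{(1)}_\pm=1$. In each of the two double arrows, the two vertices merge into one vertex $r_\pm$, and $a^{(0)}_\pm$ becomes a loop $z_\pm$. Dropping the subscripts, we get
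$$dz^*=bc,\qquad dl_1=bb^*-z^*z-a^{(1)*},\qquad dl_2=zz^*+a^{(1)*}-c^*c .$$
There is no $\rho$-term in $dz^*$, because that path passes through a deleted edge. Cancelling $(l_1,a^{(1)*})$ leaves $dl_2=\mu_r$. The puncture cycles through the other arrows of sheet 0 become those of $T^\flat$. Therefore
$$\mathcal C/\mathcal K_1\simeq D(\mathcal G_{T^\flat,\phi})\simeq\mathcal H(S\setminus\kappa).$$

To form the quotient by $\mathcal K_{01}$, first delete all edges not lying over $1$ or $2$. This leaves two copies of $\mathcal A$, which $\mathbb Z/2$ exchanges. By Lemma 7.1,
$$\mathcal C/\mathcal K_{01}\simeq\mathcal E\times\mathcal E .$$
By (3) and (4), the functor $\mathcal C/\mathcal K_1\to\mathcal C/\mathcal K_{01}$ is $(\psi_{+!},\psi_{-!})$.

Finally, rewrite Lemma 7.3 as the cartesian square
$$\begin{array}{ccc}\mathcal C&\longrightarrow&\mathcal C/\mathcal K_0\times\mathcal C/\mathcal K_1\\ \downarrow&&\downarrow\\ \mathcal C/\mathcal K_{01}&\xrightarrow{\ \rm diag\ }&\mathcal C/\mathcal K_{01}\times\mathcal C/\mathcal K_{01}.\end{array}$$
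The deck transformation exchanges $\mathcal K_0$ and $\mathcal K_1$. So the square is $\mathbb Z/2$-equivariant, with the action exchanging the factors in the right column. Taking homotopy fixed points and using (5), we obtain the cartesian square
$$\begin{array}{ccc}D^{\rm nil}&\longrightarrow&\mathcal H(S\setminus\kappa)\\ \downarrow&&\quad\downarrow{\scriptstyle(\psi_{+!},\,\psi_{-!})}\\ \mathcal E&\xrightarrow{\ \rm diag\ }&\mathcal E\times\mathcal E.\end{array}$$
This is the equalizer in Theorem B(2). ∎
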